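\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
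\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Highest weight Harish-Chandra modules]{On the associated ideal of a highest weight Harish-Chandra module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associated variety of a simple highest weight Harish-Chandra module is the zero set of its annihilator in $S(\fp^-)$. We determine this annihilator from the highest weight. The answer is a system of Horn inequalities that has the same form in every Hermitian type and needs no hypothesis on unitarity or on the infinitesimal character.
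\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Highest weight Harish-Chandra modules}
Let $\fg_\R$ be a simple real Lie algebra of Hermitian type and real rank $r$. Its complexification decomposes as $\fg=\fp^-\oplus\fk\oplus\fp^+$, and $\fq=\fk\oplus\fp^+$ is a parabolic subalgebra with abelian nilradical. Let $K$ be the connected subgroup with Lie algebra $\fk$ in the simply connected complex group $G$ of $\fg$. Fix a Cartan subalgebra $\fh\subset\fk$ and a positive system $\Delta^+=\Delta^+(\fk)\cup\Delta(\fp^+)$ in the root system $\Delta$.

Write $\Lambda^+(\fk)$ for the set of weights that are dominant and integral for $\fk$. For $\gl\in\Lambda^+(\fk)$, let $F(\gl)$ and $L(\gl)$ be the simple modules of highest weight $\gl$ over $\fk$ and $\fg$. The $L(\gl)$ are the simple highest weight Harish-Chandra modules. They are finitely generated over
\[
S:=U(\fp^-)=S(\fp^-)=\C[\fp^+],
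\]
since $L(\gl)=S\cdot F(\gl)$.

\subsection{Associated varieties and associated ideals}
We call
\[
\cI(\gl):=\Ann_S L(\gl)=S\cap\Ann_{U(\fg)}L(\gl)
\]
the \emph{associated ideal} of $L(\gl)$. For the good filtration generated by $F(\gl)$, the annihilator of $\gr L(\gl)$ in $S(\fg)$ is $\fq S(\fg)+\cI(\gl)$. Thus the associated variety $\AV(L(\gl))$ is the zero set of $\cI(\gl)$. It is one of the $K$-orbit closures
\[
\{0\}=\overline{\cO_0}\subset\overline{\cO_1}\subset\dots\subset\overline{\cO_r}=\fp^+,
\]
say $\overline{\cO_{k(\gl)}}$.

Bai, Hunziker, Xie and Zierau \cite[Thm.~1.2]{BHXZ} computed $k(\gl)$ from the width $m$ of the poset
\[
Y_\gl=\{\alpha\in\Delta(\fp^+)\mid\langle\gl+\rho,\alpha^\vee\rangle\in\Z_{\le0}\}.
\]
For simply laced $\Delta$ and integral $\gl$ one has $k(\gl)=m$. For non-simply laced $\Delta$ one has $k(\gl)=\min(2m,r)$ if $\gl$ is integral and $k(\gl)=\min(2m+1,r)$ if $\gl$ is half-integral. Otherwise $k(\gl)=r$.

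Their theorem identifies the radical of $\cI(\gl)$. Our aim is to identify the ideal.

\subsection{Statement of the main result}
Let $\gamma_1<\dots<\gamma_r$ be Harish-Chandra's strongly orthogonal roots, starting with the noncompact simple root. By \cite{Sch},
\[
S=\bigoplus_{\m}S_\m,\qquad \m=(m_1\ge\dots\ge m_r\ge0),
\]
where $S_\m$ is a simple $K$-module of highest weight $-\sum m_i\gamma_i$, contained in degree $|\m|=\sum m_i$. As $\cI(\gl)$ is $K$-stable, it is a sum of some of the $S_\m$, and we have to say which.

Normalize the invariant form by $(\theta,\theta)=2$, where $\theta$ is the highest root. Table~\ref{tab} lists the usual constant $c$ of \cite{EHW83} and an $r\times r$ array of roots $\beta_{ij}\in\Delta(\fp^+)$. Exceptional roots are given by their coefficients in Bourbaki's simple roots; the noncompact simple root is $\alpha_1$ for $E_6$ and $\alpha_7$ for $E_7$. Note that $(\eps_i,\eps_i)=\frac12$ for $\fsp(2n,\R)$.

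\begin{table}[ht]
\caption{The arrays of positive noncompact roots}\label{tab}
\centering
\begin{tabular}{llll}
\toprule
$\fg_\R$&$r$&$c$&$\beta_{ij}$\\
\midrule
$\fsu(p,q)$&$\min(p,q)$&$1$&$\eps_i-\eps_{p+q+1-j}$\\[3pt]
$\fsp(2n,\R)$&$n$&$1/2$&$\eps_i+\eps_j$\\[3pt]
$\fso^*(2n)$&$\lfloor n/2\rfloor$&$2$&$\eps_{2i-1}+\eps_{2j}$\\[5pt]
$\fso(2,2n-1)$&$2$&$n-3/2$&
$\begin{pmatrix}\eps_1+\eps_2&\eps_1\\ \eps_1&\eps_1-\eps_2\end{pmatrix}$\\[12pt]
$\fso(2,2n-2)$&$2$&$n-2$&
$\begin{pmatrix}\eps_1+\eps_2&\eps_1+\eps_n\\ \eps_1-\eps_n&\eps_1-\eps_2\end{pmatrix}$\\[12pt]
$\fe_{6(-14)}$&$2$&$3$&
$\begin{pmatrix}122321&112211\\111221&101111\end{pmatrix}$\\[12pt]
$\fe_{7(-25)}$&$3$&$4$&
$\begin{pmatrix}2234321&1223221&1122111\\1123321&0112221&0011111\\1112211&0101111&0000001\end{pmatrix}$\\
\bottomrule
\end{tabular}
\end{table}

To a set $I=\{i_1<\dots<i_s\}$ attach the partition $(i_s-s,\dots,i_1-1)$. Three subsets $I,J,H$ of $\{1,\dots,\ell\}$ of the same size $s$, with $1\le s\le\ell$, form a \emph{Horn triple} if the partition of $H$ occurs in the Littlewood--Richardson product of the partitions of $I$ and $J$.

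\begin{definition}
Let $a=(a_{ij})$ be a real $\ell\times\ell$ array and $\m$ a partition with at most $\ell$ parts. We write $\m\preceq a$ if
\[
m_{h_1}+\dots+m_{h_s}\le a_{i_1j_1}+\dots+a_{i_sj_s}
\]
for every Horn triple $(I,J,H)$ in $\{1,\dots,\ell\}$.
\end{definition}

We attach two sequences $\mu,\nu$ of length $\ell$ to such an array:
\begin{equation}\label{eq:munu}
(\mu_i,\nu_i)=\begin{cases}
(a_{i\ell},\ a_{\ell i}-a_{\ell\ell})&\text{if $\Delta$ is simply laced},\\
(\lceil a_{ii}/2\rceil,\ \lfloor a_{ii}/2\rfloor)&\text{otherwise}.
\end{cases}
\end{equation}
For partitions $\mu,\nu$, let $\LR(\mu,\nu)$ be the set of highest weights in the tensor product $V_\mu\otimes V_\nu$ of simple $GL_\ell$-modules.

\begin{thm}\label{thm:main}
Let $\gl\in\Lambda^+(\fk)$ and $k=k(\gl)$. If $k=r$, then $\cI(\gl)=0$. If $k<r$, put
\[
a_{ij}=(\gl,\beta_{ij})+kc,\qquad 1\le i,j\le r-k.
\]
Then $\mu$ and $\nu$ are partitions, and the following conditions on $\m$ are equivalent.
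\begin{enumerate}
\item[(a)] $S_\m\not\subset\cI(\gl)$.
\item[(b)] $(m_{k+1},\dots,m_r)\preceq a$.
\item[(c)] The diagram of $(m_{k+1},\dots,m_r)$ is contained in that of a member of $\LR(\mu,\nu)$.
\end{enumerate}
\end{thm}

So, in every type, $\cI(\gl)$ is read off from the width of $Y_\gl$ and one tensor product of $GL_{r-k}$-modules.

\begin{example}\label{ex}
Take the weight of $\fsp(22,\R)$ treated in \cite[Ex.~1.3]{BHXZ},
\[
\gl+\rho=\tfrac12(25,23,19,15,13,11,9,-3,-7,-9,-17),
\]
for which $k=7$. The diagonal of $a$ is $(5,5,4,3)$, so $\mu=(3,3,2,2)$ and $\nu=(2,2,2,1)$. Pieri's rule gives $\LR(\mu,\nu)=\{(5,5,4,3),(5,4,4,4)\}$. The minimal partitions contained in neither of these are $(6)$, $(5,5,5)$ and $(5,5,4,4)$. By \eqref{eq:pieri} below, $\cI(\gl)$ is therefore generated by
\[
S_{(6^8)},\qquad S_{(5^{10})},\qquad S_{(5^9,4,4)}.
\]
Its radical is generated by $S_{(1^8)}$, the $8\times8$ minors of a symmetric matrix.
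\end{example}

\subsection{Nilpotency and unitarity}
Let $\cP_k\subset S$ be the prime ideal of $\overline{\cO_k}$. Let $u_j$ be a highest weight vector of $S_{(1^j)}$; in the first three rows of Table~\ref{tab} it is a minor or a Pfaffian. The equality $\AV(L(\gl))=\overline{\cO_k}$ implies that $\cP_k$ and $u_{k+1},\dots,u_r$ act nilpotently on $L(\gl)$. We obtain the exact exponents.

\begin{thm}\label{thm:nil}
Suppose $k=k(\gl)<r$, and let $a$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(a)] $\cP_k^NL(\gl)=0$ if and only if $N>\sum_{i=1}^{r-k}a_{ii}$.
\item[(b)] For $1\le l\le r-k$, we have $u_{k+l}^NL(\gl)=0$ if and only if $N>\min_{i+j=l+1}a_{ij}$.
\item[(c)] $\cI(\gl)$ is prime if and only if $L(\gl)$ is unitarizable.
\end{enumerate}
\end{thm}

In Example~\ref{ex}, the first power of $\cP_7$ that kills $L(\gl)$ is the eighteenth.

\subsection{About the proofs}
Section~\ref{sec:arrays} contains the combinatorial preparation. In Section~\ref{sec:red} we restrict $L(\gl)$ to a slice transverse to $\cO_k$. The result is a finite-dimensional module over a Hermitian Lie algebra of rank $r-k$. It is usually reducible, but one constituent has the largest array, and that constituent decides the annihilator. A similar argument reduces the finite-dimensional problem to tube type.

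Section~\ref{sec:top} treats tube type. There it is enough to consider the largest degree in which $S$ acts nontrivially, and the question becomes whether certain Hermitian forms have nonzero trace. We construct forms that are nonnegative on the cone of extremal vectors. Such forms have positive trace and can be multiplied, so that a short list of them settles $E_7$. The two theorems are deduced in Section~\ref{sec:proof}. The width formula of \cite{BHXZ} serves only to express $k$ in terms of $\gl$.

\subsection{Connections with other work}
Joseph \cite{Jos} proved that $\cI(\gl)$ is prime when $L(\gl)$ is unitarizable. The converse in Theorem~\ref{thm:nil}(c) combines our formula with the unitarity criterion of Bai and Hunziker \cite{BH}. When $\dim F(\gl)=1$ we have $L(\gl)=S/\cI(\gl)$, and the ideal is known from the work of Faraut and Kor\'anyi \cite{FK90}. Other invariants of $L(\gl)$ have also been computed, among them the Bernstein degrees of unitary modules \cite{NOT,EH}, characteristic cycles for $Sp(2n,\R)$ \cite{BZ}, and annihilator varieties \cite{BJ}.

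The fibre of $L(\gl)$ at a point of $\cO_k$, used in Section~\ref{sec:red}, was studied by Yamashita \cite{Yam}. Splitting off an oscillator representation is a device familiar from Howe's theory of rank \cite{How}. For finite-dimensional modules of $\fsu(p,q)$, our inequalities are, up to a factor $2$, those found by Li and Poon for the singular values of an off-diagonal block of a Hermitian matrix; see \cite[Thm.~1.7]{FFLP}. That theorem suggested the shape of ours. A relation between the $S_\m$ and the Littlewood--Richardson rule also appears in the work of Graham and Hunziker \cite{GH} on the products $S_\m S_\n$.

\section{Arrays of positive noncompact roots}\label{sec:arrays}

\subsection{Strongly orthogonal roots}\label{ss:roots}
Let $w_K$ be the longest element of the Weyl group of $\fk$. The diagonal entries $\beta_i:=\beta_{ii}$ in Table~\ref{tab} are the roots $w_K\gamma_i$. So $S_\m$ has lowest weight $-\beta_\m$, where $\beta_\m:=\sum m_i\beta_i$. Let $\zeta$ be the weight orthogonal to $\Delta(\fk)$ with $(\zeta,\beta)=1$ for $\beta\in\Delta(\fp^+)$. Root vectors are denoted by $X_\alpha$.

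By Moore's theorem \cite{Moo}, the positive roots restrict to the span of the $\gamma_i^\vee$ as follows:
\begin{equation}\label{eq:moore}
\begin{aligned}
\Delta^+(\fk)&:\quad 0,\quad \tfrac12(\gamma_j-\gamma_i)\ \ (i<j),\quad -\tfrac12\gamma_i;\\
\Delta(\fp^+)&:\quad \gamma_i,\quad \tfrac12(\gamma_j+\gamma_i)\ \ (i<j),\quad \tfrac12\gamma_i.
\end{aligned}
\end{equation}
Here $\gamma_i$ has multiplicity $1$ and $\frac12(\gamma_j\pm\gamma_i)$ has multiplicity $2c$. The restrictions $\pm\frac12\gamma_i$ are absent exactly in tube type. We also need the description of $K$-stable ideals \cite{Rui,EHW04}:
\begin{equation}\label{eq:pieri}
S\cdot S_\m=\bigoplus_{\n\supseteq\m}S_\n .
\end{equation}

For $1\le j\le r$, let $\fg^{(j)}$ be the subalgebra generated by the eigenspaces of $\beta_1^\vee+\dots+\beta_j^\vee$ for the eigenvalues $\pm2$. For $0\le k<r$, let $\fg'$ be the subalgebra generated by the centralizers of $\gamma_1^\vee+\dots+\gamma_k^\vee$ in $\fp^+$ and $\fp^-$.

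\begin{lemma}\label{lem:corner}
The algebras $\fg^{(j)}$ and $\fg'$ are simple, with highest root $\theta$, and inherit Hermitian structures of ranks $j$ and $r-k$. The first is of tube type. The Harish-Chandra roots of the second are $\gamma_{k+1},\dots,\gamma_r$. Up to transposition, their arrays are the upper left corners of $(\beta_{il})$ of sizes $j$ and $r-k$.
\end{lemma}

\begin{proof}
These are the familiar Peirce subalgebras, and the assertions are read from the following list. In rank one the array is $(\theta)$. In rank at least two, the first three rows of Table~\ref{tab} give
\[
\fsu(j,j),\quad \fsp(2j,\R),\quad \fso^*(4j)
\qquad\text{and}\qquad
\fsu(p-k,q-k),\quad \fsp(2n-2k,\R),\quad \fso^*(2n-4k).
\]
They lie on the outermost coordinates in type $A$ and on the first coordinates otherwise. The remaining proper subalgebras of rank two are $\fg^{(2)}=\fso(2,8)$ in $E_6$ and $\fg^{(2)}=\fg'=\fso(2,10)$ in $E_7$, with $k=1$. In both, the positive noncompact roots form the interval $[\beta_2,\theta]$, whose only incomparable pair is $\{\beta_{12},\beta_{21}\}$.
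\end{proof}

\subsection{Horn inequalities}
The relation $\m\preceq a$ is unchanged by transposing $a$, and it persists when entries of $a$ are increased. We use two known results. The first is due to Fulton \cite[Thm.~5 and the remark after it]{Ful}, and rests on \cite{Kly,KT}. The second is \cite[Lem.~1.18]{FFLP}.
\begin{enumerate}
\item[(H1)] For partitions $\mu,\nu,\m$ with at most $\ell$ parts, $\m\preceq(\mu_i+\nu_j)$ if and only if $\m\subseteq\n$ for some $\n\in\LR(\mu,\nu)$.
\item[(H2)] If $(I,J,H)$ is a Horn triple, then so is $(D,D,E)$, where $D=(2I-1)\cup2J$ and $E=(2H-1)\cup2H$.
\end{enumerate}

Let $\m^t$ denote the dual partition. Horn triples remain Horn triples when $\ell$ grows. Hence the condition in (H1) is equivalent to the existence of $\n\supseteq\m$, of any length, with $c^\n_{\mu\nu}\ne0$. It is therefore independent of $\ell$, and it is preserved when $\mu,\nu,\m$ are all replaced by their duals.

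\begin{lemma}\label{lem:round}
Let $\kappa$ be a partition, $\mu_i=\lceil\kappa_i/2\rceil$ and $\nu_i=\lfloor\kappa_i/2\rfloor$. Then $\m\preceq(\frac12(\kappa_i+\kappa_j))$ if and only if $\m\preceq(\mu_i+\nu_j)$.
\end{lemma}

\begin{proof}
For ``if'', average the inequalities for $(I,J,H)$ and $(J,I,H)$. Conversely, suppose $2\m\preceq(\kappa_i+\kappa_j)$. Dualizing gives
\[
(m^t_1,m^t_1,m^t_2,m^t_2,\dots)\preceq(\kappa_i^t+\kappa_j^t).
\]
The triples in (H2) now yield $\m^t\preceq(\kappa^t_{2i-1}+\kappa^t_{2j})$. Since
\begin{equation}\label{eq:dual}
\mu^t_i=\kappa^t_{2i-1},\qquad \nu^t_j=\kappa^t_{2j},
\end{equation}
dualizing once more completes the proof.
\end{proof}

\begin{cor}\label{cor:horn}
Let $\gl$ be dominant integral for $\fg$, let $a_{ij}=(\gl,\beta_{ij})$ for $i,j\le r$, and define $\mu,\nu$ by \eqref{eq:munu}. Then $\mu,\nu$ are partitions with $|\mu|+|\nu|=\sum a_{ii}$. Moreover, $\m\preceq a$ if and only if $\m$ is contained in a member of $\LR(\mu,\nu)$.
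\end{cor}

\begin{proof}
In the simply laced rows of Table~\ref{tab}, $\beta_{ij}-\beta_{i+1,j}$ is a positive root independent of $j$, and likewise for columns. So $\mu,\nu$ are partitions and $a_{ij}=\mu_i+\nu_j$; apply (H1). In the other rows $\beta_{ij}=\frac12(\beta_i+\beta_j)$ and $(a_{ii})$ is a partition; apply Lemma~\ref{lem:round} and (H1).
\end{proof}

\section{Associated ideals and finite-dimensional modules}\label{sec:red}

\subsection{Restriction to a slice}
Let $L=L(\gl)$ and $k=k(\gl)<r$. Put $e=X_{\gamma_1}+\dots+X_{\gamma_k}\in\cO_k$, and use subscripts for the eigenspaces of $\gamma_1^\vee+\dots+\gamma_k^\vee$. By \eqref{eq:moore},
\[
\fp^\pm=\fp^\pm_0\oplus\fp^\pm_{\pm1}\oplus\fp^\pm_{\pm2},\qquad
\fk=\fk_{-1}\oplus\fk_0\oplus\fk_1,
\]
and the roots of $\fk_{-1}$ are positive. We have $\fg'=\fp_0^-\oplus\fk'\oplus\fp_0^+$, where $\fk'=[\fp_0^+,\fp_0^-]$ is an ideal of $\fk_0$. Both $\fg'$ and $\fk_1$ centralize $e$.

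The slice $\Sigma=e+\fp_0^+$ has coordinate ring $S'=S(\fp_0^-)$. Its ideal is generated by $\fp^-_{-1}$ and the elements $x-(x,e)$ with $x\in\fg_{-2}$. Define
\[
M=S'\otimes_SL .
\]
A nonzero $z\in\fp_0^+$ is conjugate, under the group of $\fk'$, to some $X_{\gamma_{k+1}}+\dots+X_{\gamma_{k+l}}$ with $l>0$. Then $e+z\in\cO_{k+l}$. Thus $M$ has support $\Sigma\cap\overline{\cO_k}=\{e\}$, so it is nonzero and finite-dimensional.

Let $B_K$ be the Borel subgroup of $K$ given by $\Delta^+(\fk)$, and write $\m'=(m_{k+1},\dots,m_r)$.

\begin{lemma}\label{lem:slice}
A $B_K$-stable subspace $U\subset S$ kills $L$ if and only if it kills $M$. In particular, $S_\m L=0$ if and only if $S'_{\m'}M=0$.
\end{lemma}

\begin{proof}
First, $L$ embeds in its localization $L_e$ at the point $e$. Indeed, for $u\in S$ and $x\in\fg$ we have $(\ad u)^3x=0$ in $U(\fg)$, so $uv=0$ implies $u^3xv=0$. The kernel of $L\to L_e$ is therefore a $\fg$-submodule. It is proper because $e$ lies in the support of $L$, and so it is zero.

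Next, the action map $\phi:B_K\times\Sigma\to\fp^+$ is smooth at $(1,e)$. To see this, note that $[\fk_{-1},e]=\fp_1^+$ by $\mathfrak{sl}_2$-theory, and that $[\fh,e]$ contains $X_{\gamma_1},\dots,X_{\gamma_k}$. For $i<j\le k$, the map $\ad e$ carries the space of restricted weight $\frac12(\gamma_j-\gamma_i)$ onto that of restricted weight $\frac12(\gamma_j+\gamma_i)$. Together with $\fp_0^+$, these spaces span $\fp^+$.

After a twist by a character of $\fk$, the $S$-module $L$ is $K$-equivariant. Hence $\phi^*L\simeq\C[B_K]\otimes M$. Also $\phi^*U\subset\C[B_K]\otimes U|_\Sigma$. If $UM=0$, then $\phi^*U$ kills $\phi^*L$. The map of local rings at $(1,e)$ is faithfully flat, so $UL_e=0$, and hence $UL=0$. The converse is clear.

Finally, let $u$ be a highest weight vector of $S_\m$. Its restriction to $\Sigma$ is nonzero, as $\phi$ is dominant. This restriction is a highest weight vector for $\fk'$ of weight $-\sum_{i>k}m_i\gamma_i$, so it generates $S'_{\m'}$. The annihilators of $L$ and $M$ are stable under $\fk$ and $\fk'$ respectively. The last assertion thus follows on taking $U=\C u$.
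\end{proof}

\subsection{The module on the slice}

\begin{prop}\label{prop:M}
The action of $\fp_0^-$ on $M$ extends to an action of $\fg'$ with the following properties.
\begin{enumerate}
\item Some constituent of $M$ has highest weight $(\gl+kc\zeta)|_{\fh\cap\fg'}$.
\item The highest weight $\xi$ of any constituent satisfies $(\xi,\beta)\le(\gl,\beta)+kc$ for all $\beta\in\Delta(\fp_0^+)$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $(e,[x,y])$ on $\fg_{-1}$ is symplectic and $\fg'$-invariant, and $\fp^-_{-1}$, $\fk_{-1}$ are complementary Lagrangian subspaces. Let $W$ be the corresponding Weyl algebra. Both $W$ and $\fg'$ act on
\[
\widetilde L=L\Big/\sum_{x\in\fg_{-2}}(x-(x,e))L .
\]
For $y\in\fg'$, let $\tau(y)\in W$ be the symmetrized quadratic element with $[\tau(y),x]=[y,x]$ for $x\in\fg_{-1}$. Then $[y,\tau(y')]=[\tau(y),\tau(y')]=\tau([y,y'])$. Hence $y\mapsto y-\tau(y)$ is a representation of $\fg'$ on $\widetilde L$ that commutes with $W$. It descends to $M=\widetilde L/\fp^-_{-1}\widetilde L$.

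Choose bases $x_i$ of $\fp^-_{-1}$ and $\partial_i$ of $\fk_{-1}$ with $[\partial_i,x_j]=\delta_{ij}$ in $W$. If $y\in\fp_0^-$, then $\tau(y)$ is a quadratic form in the $x_i$. So the new action of $y$ on $M$ is the old one. If $y\in\fk'$ and $[y,x_j]=\sum_iy_{ij}x_i$, then
\[
\tau(y)=\sum y_{ij}x_i\partial_j+\tfrac12\sum y_{ii},
\]
which acts on $M$ by the scalar $\frac12\sum y_{ii}$. This is a character of $\fk'$, hence a multiple of $\zeta$. By \eqref{eq:moore}, its value at $\gamma_{k+1}^\vee$ is $-kc$. So the new action of $\fk'$ is the old one twisted by $kc\zeta$.

The highest weights of the $\fg'$-module $M$ are those of the $\fk'$-module $\Phi=M/\fp_0^-M$. This is the fibre of $L$ at $e$. With the old action, $\Phi$ is a nonzero quotient of $F=F(\gl)$ as a module over $\fk'+\fk_1$. Since $\fk_1$ acts nilpotently, $\Phi/\fk_1\Phi$ is a nonzero quotient of $F_0=F/\fk_1F$. Now $F_0$ is the simple $\fk_0$-module of highest weight $\gl$, and so it is isotypic for the ideal $\fk'$. This proves (1).

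As a $\fk_0$-module, $F$ is a quotient of $S(\fk_1)\otimes F_0$. Each of its highest weights is therefore $\gl$ plus a sum of roots of $\fk_1$. For $\alpha\in\Delta(\fk_1)$ and $\beta\in\Delta(\fp_0^+)$, the difference $\beta-\alpha$ is not a root, since $\fp^+_{-1}=0$. Hence $(\alpha,\beta)\le0$, and (2) follows.
\end{proof}

\subsection{Reduction to tube type}
By Corollary~\ref{cor:horn}, the case $k=0$ of Theorem~\ref{thm:main} is the statement
\begin{equation}\label{eq:fd}
S_\m L(\gl)\ne0\iff\m\preceq((\gl,\beta_{il}))_{i,l\le r}
\qquad\text{for all dominant integral }\gl .
\end{equation}

\begin{lemma}\label{lem:tube}
Suppose \eqref{eq:fd} holds for $\fg^{(j)}$. Let $\gl$ be dominant integral for $\fg$, and let $\m$ have at most $j$ parts. Then $S_\m L(\gl)\ne0$ if and only if $\m\preceq((\gl,\beta_{il}))_{i,l\le j}$.
\end{lemma}

\begin{proof}
In this proof we grade $\fg$ by the dominant element $\beta_1^\vee+\dots+\beta_j^\vee$, whose eigenvalues lie between $-2$ and $2$. A lowest weight vector of $S_\m$ has polynomial degree $|\m|$ and eigenvalue $-2|\m|$. It therefore lies in $S(\fg_{-2})$, where it is a lowest weight vector of the component $S^{(j)}_\m$ for $\fg^{(j)}$. So $S_\m$ kills $L=L(\gl)$ if and only if $S^{(j)}_\m$ does.

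The top eigenspace $L^{\rm top}$ is the simple $\fg_0$-module of highest weight $\gl$, and $L/\fg_{-2}L$ is a quotient of $S(\fg_{-1})\otimes L^{\rm top}$. Hence each highest weight $\xi$ of $L$ under $\fg_{-2}+\fg_0+\fg_2$ is $\gl$ plus a sum of roots of $\fg_{-1}$. As $\fg_3=0$, these roots pair nonpositively with the roots of $\fg_2$. Thus $(\xi,\beta_{il})\le(\gl,\beta_{il})$ for $i,l\le j$, and the weight $\xi=\gl$ occurs. Since $\fg^{(j)}$ is an ideal of $\fg_{-2}+\fg_0+\fg_2$, the restrictions of the $\xi$ are the highest weights of $L$ under $\fg^{(j)}$. Apply \eqref{eq:fd} to each constituent, using Lemma~\ref{lem:corner}.
\end{proof}

\section{Finite-dimensional modules in tube type}\label{sec:top}

In this section $\fg$ is of tube type, so that $\sum\beta_i=2\zeta$ and $w_K\beta_i=\beta_{r+1-i}$. For dominant integral $\gl$ we use $a,\mu,\nu$ from Corollary~\ref{cor:horn}, and we put $d=\sum a_{ii}$.

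\subsection{The top degree}
Fix a compact real form of $G$ compatible with $\fh$. Let $g\mapsto g^*$ be the adjoint it defines, and let $K_u$ be its intersection with $K$. Scale the root vectors so that $e=\sum X_{\beta_i}$, $h=\sum\beta_i^\vee$ and $f=e^*$ form an $\mathfrak{sl}_2$-triple. The element $w=\exp\frac\pi2(e-f)$ normalizes $K$ and $K_u$, and $\sigma(g)=w^{-1}gw$ is an involution of $K$.

For integral $\gl\in\Lambda^+(\fk)$, let $\pi$ be the action of $K$ on $F=F(\gl)$. Let $K$ act on $\End F$ by $g\cdot A=\pi(\sigma g)A\pi(g)^{-1}$. The identity generates the submodule
\[
\cE(\gl)=\operatorname{span}\{\pi(\sigma(g)g^{-1})\mid g\in K\}.
\]
Let $T(\gl)$ be the set of weakly decreasing $\m\in\Z^r$ such that $F(\beta_\m)$ occurs in $\cE(\gl)^*$. We have
\begin{equation}\label{eq:sym}
T(\gl+\zeta)=T(\gl)+(1^r),\qquad
T(-w_K\gl)=\{(-m_r,\dots,-m_1)\mid\m\in T(\gl)\}.
\end{equation}
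The first equality holds because $\sigma$ inverts the character $\zeta$. The second holds because complex conjugation of matrices gives an antilinear $K_u$-isomorphism $\cE(\gl)\to\cE(-w_K\gl)$.

\begin{lemma}\label{lem:top}
For dominant integral $\gl$, the set $T(\gl)$ consists of partitions of $d$, and $S_\m L(\gl)\neq0$ if and only if $\m$ is contained in a member of $T(\gl)$.
\end{lemma}

\begin{proof}
The element $h$ acts on $S^jF$ by $d-2j$. So $L(\gl)=\bigoplus_{j=0}^dS^jF$, and $S^dF$ is the space of vectors killed by $\fp^-$. By $\mathfrak{sl}_2$-theory, $f^d$ acts on $F$ as a nonzero multiple of $w$. Up to a constant, the $K$-map $S^d\to\End F$, $u\mapsto w^{-1}u|_F$, is therefore given by
\begin{equation}\label{eq:map}
(g\cdot f)^d\longmapsto\pi(\sigma(g)g^{-1}).
\end{equation}
The orbit $K\cdot f$ is open in $\fp^-$, so these powers span $S^d$ and the image is $\cE(\gl)$. Hence $T(\gl)$ is the set of partitions $\n$ of $d$ with $S_\n L(\gl)\ne0$.

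If $S_\m L(\gl)\ne0$, then $S\cdot S_\m F$ is nonzero and contains a nonzero vector killed by $\fp^-$. So $S^{d-|\m|}S_\m F\ne0$. Both implications now follow from \eqref{eq:pieri}.
\end{proof}

The rest of the section proves the following.

\begin{prop}\label{prop:top}
For dominant integral $\gl$ we have $T(\gl)=\LR(\mu,\nu)$.
\end{prop}

By Lemma~\ref{lem:top} and Corollary~\ref{cor:horn}, the proposition for a given $\fg$ implies \eqref{eq:fd} for that $\fg$.

\subsection{Positive pairs}
Let $K_\Omega$ be the identity component of $\{g\in K\mid\sigma(g)^{-1}=g^*\}$, with Lie algebra $\fk_\Omega$. We recall some standard facts about this real form of $K$; see \cite{FK94}. It preserves a real form $\cA$ of $\fp^+$. The space $\cA$ is a Euclidean Jordan algebra with Jordan frame $X_{\beta_1},\dots,X_{\beta_r}$ and structure algebra $\fk_\Omega$, and $K_\Omega$ preserves its cone of squares. The Cartan subalgebra $\fh\cap\fk_\Omega$ is maximally split, with split part $\fa=\sum\R\beta_i^\vee$. There is a minimal parabolic subalgebra $\mathfrak m+\fa+\mathfrak n$ whose complexification contains the Lie algebra of $B_K$.

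Let $\cH(\gl)=F\otimes(F^\sigma)^*$ be the dual of the $K$-module $\End F$ above. As a $K_\Omega$-module it is $F\otimes\overline F$, the space of sesquilinear forms on $F^*$. The value of $t\in\cH(\gl)$ on the identity of $F$ is the trace of $t$ with respect to a $K_u$-invariant inner product.

Call a vector of $F^*$ \emph{extremal} if it is $K$-conjugate to a lowest weight vector.

\begin{definition}
The pair $(\gl,\xi)$ is \emph{positive} if $\cH(\gl)$ contains a nonzero highest weight vector $t$ of weight $\xi$ such that $t(v,v)\ge0$ for every extremal $v$.
\end{definition}

We shall use the following remark several times.
\begin{enumerate}
\item[($*$)] If $s$ is a nonzero sesquilinear pairing of two simple $K$-modules and $v,v'\ne0$, then $g\mapsto s(gv,gv')$ is a nonzero real analytic function on $K$.
\end{enumerate}
Indeed, $s(gv,g'v')$ is holomorphic in $g$ and antiholomorphic in $g'$, so it is determined by its values for $g=g'$.

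\begin{lemma}\label{lem:pos}\leavevmode
\begin{enumerate}
\item If $(\gl,\beta_\m)$ is positive, then $\m\in T(\gl)$.
\item A sum of positive pairs is positive.
\item The pair $(\gl,\sum_i(\gl,\beta_i)\beta_i)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $K_u$ is transitive on extremal lines. By ($*$), the integral $\int_{K_u}t(gv,gv)\,dg$ is therefore positive for extremal $v$. By Schur orthogonality it is a multiple of the trace of $t$. So $t$ has nonzero image in $\cE(\gl)^*$.

(2) Restrict $t\otimes t'$ to $F(\gl+\gl')^*\subset F(\gl)^*\otimes F(\gl')^*$. Its values on extremal vectors are $t(gv,gv)\,t'(gv',gv')$, with $v,v'$ lowest weight vectors. They are nonnegative, and not all zero by ($*$).

(3) Take $t=\sum\phi_i\otimes\overline{\phi_i}$, where the $\phi_i$ form an orthonormal basis of the highest $\fa$-weight space of $F$. This form is positive semidefinite, is killed by $\mathfrak m+\mathfrak n$, and has $\fa$-weight $2\gl|_\fa$.
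\end{proof}

\subsection{The classical cases}

\subsubsection{Proof for $\fg_\R=\fsu(r,r)$}
We may work in $GL_{2r}$ and write $F=V_\mu\boxtimes V_\nu^*$. Identify $\fp^-$ with the $r\times r$ matrices. If $g=(g_1,g_2)$ and $x=g\cdot f=g_2fg_1^{-1}$, then $\sigma(g)g^{-1}=(f^{-1}x,fx^{-1})$. By \eqref{eq:map}, $\cE(\gl)^*$ is the space of polynomials in $x$ spanned by the products of a matrix coefficient of $V_\mu$ with one of $V_\nu$. This is the space of matrix coefficients of $V_\mu\otimes V_\nu$. The coefficients of $V_\m$ span $S_\m^*$, so $T(\gl)=\LR(\mu,\nu)$.

\subsubsection{Proof for $\fg_\R=\fsp(2n,\R)$}
Here $K=GL_n(\C)$, $K_\Omega=GL_n(\R)^+$ and $\beta_\m=2\m$. The weight $\gl=\mu+\nu$ is a partition, and $\cH(\gl)\simeq V_\gl\otimes V_\gl$. If $\m\in T(\gl)$, then $2\m\in\LR(\gl,\gl)$, so $\m\preceq a$ by (H1). As $|\m|=d$, Corollary~\ref{cor:horn} gives $\m\in\LR(\mu,\nu)$.

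Conversely, let $\m\in\LR(\mu,\nu)$. Since $\overline{V_\nu}\simeq V_\nu$ over $K_\Omega$, there is a sesquilinear pairing $s$ of $V_\mu^*$ with $V_\nu^*$ that is a highest weight vector of weight $\m$. Define
\[
t(x\otimes y,\,x'\otimes y')=s(x,y')\,\overline{s(x',y)},
\]
and restrict $t$ to $V_\gl^*\subset V_\mu^*\otimes V_\nu^*$. The real upper triangular group acts on $t$ by the weight $2\m$. On an extremal vector $gv\otimes gv'$ the form takes the value $|s(gv,gv')|^2$. By ($*$), the pair $(\gl,2\m)$ is positive, so $\m\in T(\gl)$.

\subsubsection{Proof for $\fg_\R=\fso^*(4r)$}
By \eqref{eq:sym} we may add a multiple of $\zeta$ to $\gl$ and assume that $\gl$ is a partition; its size is then $d$. We compare this case with the previous one, using the sign $+$ for $\fsp$ and $-$ for $\fso^*$.

In the two cases $\fp^-$ consists of the symmetric and the skew-symmetric matrices, viewed in $E\otimes E$. If $x=g\cdot f$, then the matrix of $\sigma(g)g^{-1}$ is $f^{-1}x$. By Schur--Weyl duality, the map \eqref{eq:map} therefore has the same kernel as
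\[
x^d\longmapsto z_\gl\, x^{\otimes d}\in E^{\otimes2d}.
\]
Here $z_\gl$ is the central idempotent attached to $\gl$ for the group $\mathfrak S_d$ that permutes the odd-numbered factors.

Write $E^{\otimes2d}=\bigoplus_\eta\mathbb S_\eta E\otimes[\eta]$, where $[\eta]$ is the simple $\mathfrak S_{2d}$-module. The subspace $S^d$ is where $\mathfrak S_2\wr\mathfrak S_d$ acts trivially (case $+$) or by the sign character of $\mathfrak S_{2d}$ (case $-$). Thus $S_\m=\mathbb S_\eta E\otimes v^\pm_\m$, with $\eta=2\m$ in case $+$ and $\eta=(2\m^t)^t$ in case $-$. The vector $v^\pm_\m$ spans the line in $[\eta]$ that transforms in this way. Consequently
\[
\m\in T^\pm(\gl)\iff z_\gl v^\pm_\m\ne0 .
\]
Tensoring with the sign character carries $v_\m^-$ to $v^+_{\m^t}$ and $z_\gl$ to $z_{\gl^t}$. So $\m\in T^-(\gl)$ if and only if $\m^t\in T^+(\gl^t)$, for a symplectic algebra of large rank. By the previous case and \eqref{eq:dual}, this means that
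\[
\m\in\LR\bigl((\gl_1,\gl_3,\dots),(\gl_2,\gl_4,\dots)\bigr).
\]
This set is $\LR(\mu,\nu)$, because $\mu_i+\nu_j=\gl_{2i-1}+\gl_{2j}$.

\subsubsection{Proof for $\fg_\R=\fso(2,N)$}\label{ss:so}
The central element $h$ acts on $\cH(\gl)$ by $2d$, which only imposes $|\m|=d$. In this case and the next we therefore write positive pairs using restrictions of weights to $[\fk,\fk]$.

Let $\gl=(\gl_1,\dots,\gl_n)$. The weight $\beta_\m$ restricts to $j\eps_2$, where $j=m_1-m_2\equiv2\gl_2\pmod2$. By the Clebsch--Gordan rule, $\LR(\mu,\nu)$ is given by
\[
j_0\le j\le2\gl_2,\qquad j_0=\begin{cases}2|\gl_n|&\text{if $N$ is even},\\0&\text{if $N$ is odd}.\end{cases}
\]
Suppose $F(j\eps_2)\subset F\otimes(F^\sigma)^*$. Clearly $j\le2\gl_2$. If $N$ is even, the highest weight of $F^\sigma$ is obtained by changing the sign of $\gl_n$. From $F\subset F(j\eps_2)\otimes F^\sigma$ we see that $2\gl_n\eps_n$ is a weight of $F(j\eps_2)$. So $j\ge j_0$.

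For the converse, note that $[\fk_\Omega,\fk_\Omega]=\fso(N-1,1)$ preserves the Hermitian form $\sum_{i<N}|z_i|^2-|z_N|^2$ on $\C^N$. This form is nonnegative on isotropic vectors, which satisfy $z_N^2=\sum_{i<N}z_i^2$. Its Gram determinant on any isotropic $i$-plane is thus nonnegative. For $1\le i\le(N-1)/2$ there is such a plane inside $\{z_N=0\}$, and there the determinant is positive. Hence $(\eta_i,0)$ is positive, where $\eta_i=\eps_2+\dots+\eps_{i+1}$ is the highest weight of $\bigwedge^i\C^N$.

If $j_0\le j\le2\gl_2$, then $(\gl_2,\dots,\gl_n)$ is a sum of $\gl_2-j/2$ weights $\eta_i$ and a dominant weight $\eta$ with $\eps_2$-coordinate $j/2$. The pair $(\eta,j\eps_2)$ is positive by Lemma~\ref{lem:pos}(3). So $(\gl,j\eps_2)$ is positive.

\subsection{The case $\fg_\R=\fe_{7(-25)}$}
Now $\cA$ is the Albert algebra, and $[\fk_\Omega,\fk_\Omega]=\fe_{6(-26)}$. The involution $\sigma$ is outer on $\fe_6$, so $\cH(\gl)\simeq F\otimes F$. Let $\omega_1,\dots,\omega_6$ be the fundamental weights of $\fe_6$. The diagram automorphism $\eta\mapsto\eta^*$ exchanges $\omega_1$ with $\omega_6$ and $\omega_3$ with $\omega_5$. The weight $\beta_\m$ restricts to $(m_1-m_2)\omega_1+(m_2-m_3)\omega_6$. From Table~\ref{tab},
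\begin{equation}\label{eq:middle}
\beta_{13},\ \beta_{22},\ \beta_{31}\quad\text{restrict to}\quad\eta-\eta^*\quad\text{for}\quad\eta=\omega_3,\ \omega_6,\ \omega_1+\omega_5 .
\end{equation}
For $\ell=3$ and $|\m|=d$, the Horn inequalities are Weyl's inequalities and their duals. So $\m\in\LR(\mu,\nu)$ if and only if
\begin{equation}\label{eq:weyl}
\max_{i+j=l+3}a_{ij}\le m_l\le\min_{i+j=l+1}a_{ij},\qquad l=1,2,3.
\end{equation}

\subsubsection{Necessity of the inequalities}
Let $\m\in T(\gl)$. Then $S_{(m_1,m_2,0)}L(\gl)\ne0$. Lemma~\ref{lem:tube} with $j=2$ applies by \S\ref{ss:so}, and gives the upper bounds on $m_1$ and $m_2$.

The module $F\otimes F$ is generated by the product of a highest and a lowest weight vector. Hence $\gl+w_K\gl$ is a weight of $F(\beta_\m)$. Every $\beta\in\Delta(\fp^+)$ is conjugate under the Weyl group of $\fk$ to the $\fk$-antidominant root $\beta_3$. Therefore
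\[
(\gl+w_K\gl,\beta)\ge(\beta_\m,\beta_3)=2m_3 .
\]
On weights of $\fe_6$ we have $w_K\eta=-\eta^*$, so $w_K$ fixes the three roots in \eqref{eq:middle}. This gives the upper bounds on $m_3$.

The five antidiagonals of $(\beta_{ij})$ are the sets of all roots in $\Delta(\fp^+)$ of heights $17,13,9,5,1$, and $w_K$ reverses their order. By \eqref{eq:sym}, the upper bounds for $N\zeta-w_K\gl$, with $N$ large, are thus the lower bounds for $\gl$.

\subsubsection{Some positive pairs}
If $(\eta,\xi)$ is positive, then so is $(\eta^*,\xi^*)$. To see this, twist by $\sigma$, and then translate the form by a representative in $K_\Omega$ of the longest element of the restricted Weyl group. Put $\varpi=\omega_1+\omega_6$.

\begin{lemma}\label{lem:gens}
The following pairs are positive.
\begin{enumerate}
\item $(\omega_1,2\omega_1)$, $(\omega_2,\varpi)$, $(\omega_3,\omega_1+\varpi)$, $(\omega_4,2\varpi)$.
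\item $(\eta,0)$ whenever $\eta=\eta^*$.
\item $(\omega_3,\omega_1)$, $(\omega_6,\omega_1)$, $(\omega_1+\omega_5,\omega_1)$.
\item $(\omega_5,2\omega_1)$, $(\omega_4,3\omega_1)$, $(\omega_2+\omega_3,4\omega_1)$.
\item $(\omega_4,\varpi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These are instances of Lemma~\ref{lem:pos}(3).

For (2) and (3) we need to know that the derived group $R$ of $K_\Omega$ has a dense orbit on the flag variety of $K$. By \cite[\S2]{Wol} there are finitely many orbits, and every Borel subalgebra contains a Cartan subalgebra defined over $\R$. The real codimension of its orbit is the number of positive roots whose complex conjugate is also positive. The algebra $\fe_{6(-26)}$ has a single conjugacy class of Cartan subalgebras and no real roots. So all these codimensions are even. The union of the open orbits is then connected, and it is a single dense orbit.

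(2) In this case $F(\eta)^*$ carries a nonzero $R$-invariant Hermitian form $t$. The sign of $t(v,v)$ is constant over the dense orbit. So $t$ or $-t$ is nonnegative on all extremal vectors.

(3) By \eqref{eq:middle}, $\eta-\eta^*$ is a weight of the minuscule module $\fp^+=F(\omega_1)$. Hence $F(\eta)\subset F(\eta^*)\otimes\fp^+$, that is, $\fp^+\subset\cH(\eta)$. Passing to real forms, we get an $R$-equivariant embedding $y\mapsto t_y$ of $\cA$ into the Hermitian forms on $F(\eta)^*$.

Choose an extremal vector $v$ whose line lies in the dense $R$-orbit and is stable under $\fh$. The real linear function $y\mapsto t_y(v,v)$ is zero or an eigenvector for the Cartan subalgebra of $R$. The only weights of $\fp^+$ that are real on this subalgebra are $\beta_1,\beta_2,\beta_3$. So the function is a multiple of a diagonal coordinate of $\cA$. After a change of sign, it is nonnegative on the cone of squares. For the highest weight vector $y=X_{\beta_1}$ and all $g\in R$ we obtain
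\[
t_y(gv,gv)=t_{g^{-1}y}(v,v)\ge0 .
\]
By density, $t_y$ is nonnegative on all extremal vectors.

(4) Let $t$ be the form on $F(\omega_6)^*=\fp^+$ from (3). Since $F(\omega_1)$ occurs once in $F(\omega_6)^{\otimes2}$, the value $t(v,v')$ is a fixed nonzero multiple of the polarized cubic norm of $\cA$ at $(X_{\beta_1},v,\overline{v'})$. Let $P$ be the ten-dimensional Peirce space spanned by the root vectors of $\fp^+$ whose roots are orthogonal to $\beta_1$. On $P$, the form $t$ is the Hermitian extension of a Lorentzian quadratic form.

For $j\le4$, let $E_j\subset P$ be spanned by the root vectors for the first $j$ of the roots
\[
\alpha_7,\quad\alpha_7+\alpha_6,\quad\alpha_7+\alpha_6+\alpha_5,\quad\alpha_7+\alpha_6+\alpha_5+\alpha_4 .
\]
The space $E_4$ is isotropic. It is the standard module of the $SL_4$ with simple roots $\alpha_4,\alpha_5,\alpha_6$, so its nonzero vectors are extremal. Thus $t$ is positive semidefinite on $gE_j$ for every $g\in K$.

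For $j=2,3,4$, the line $\bigwedge^jE_j$ is the lowest weight line of a submodule $F(\eta)^*\subset\bigwedge^j\fp^+$, with $\eta=\omega_5,\ \omega_4,\ \omega_2+\omega_3$ respectively. Restrict $t^{\otimes j}$ to this submodule. Its values on extremal vectors are positive multiples of Gram determinants of $t$ on the spaces $gE_j$, so they are nonnegative. They are not all zero: the subgroup $Spin(10,\C)\subset K$ is transitive on isotropic $4$-planes in $P$, so it moves $E_4$ into a hyperplane on which $t$ is definite. The restriction is thus a highest weight vector of weight $j\omega_1$, as required.

(5) Let $t_0,t_1$ be forms on $F(\omega_2)^*=\fe_6$ for the positive pairs $(\omega_2,0)$ and $(\omega_2,\varpi)$. Let $E$ be spanned by the root vectors for $-\omega_2$ and $-\omega_2+\alpha_2$. Its nonzero vectors are extremal, and $\bigwedge^2E$ is the lowest weight line of the second summand in
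\[
\textstyle\bigwedge^2\fe_6=F(\omega_2)^*\oplus F(\omega_4)^* .
\]
Both $t_0$ and $t_1$ are positive semidefinite on each $gE$. So $t_0\otimes t_1$ is nonnegative on $\bigwedge^2(gE)$, and it is positive there if $t_0|_{gE}$ is definite and $t_1|_{gE}\ne0$.

The nondegenerate invariant form induced by $t_0$ on $\bigwedge^2\fe_6$ makes the two summands orthogonal, so it is nonzero on the second. By ($*$), $t_0|_{gE}$ is definite for $g$ in a dense open set. By ($*$) again, $t_1|_{gE}\neq0$ on a dense open set. The restriction of $t_0\otimes t_1$ to $F(\omega_4)^*$ is therefore the form we want.
\end{proof}

\subsubsection{Sufficiency of the inequalities}
Let $\m$ be a partition of $d$ satisfying \eqref{eq:weyl}, and let $\gl$ restrict to $\sum l_i\omega_i$. We show that $(\gl,\beta_\m)$ is positive. By Table~\ref{tab}, the differences $A_i=\mu_i-\mu_{i+1}$ and $B_i=\nu_i-\nu_{i+1}$ are
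\[
\begin{aligned}
A_1&=l_1+l_2+l_3+l_4,&\qquad A_2&=l_3+l_4+l_5+l_6,\\
B_1&=l_1+l_3+l_4+l_5,& B_2&=l_2+l_4+l_5+l_6.
\end{aligned}
\]
Put $u=a_{11}-m_1\ge0$ and $v=m_3-a_{33}\ge0$. The diagram automorphism exchanges $u$ and $v$, so we may assume $q:=v-u\ge0$. From \eqref{eq:weyl} and $m_2\ge m_3$ we get
\[
q\le\min(A_2,B_2),\quad u\le A_1+B_1,\quad v\le\min(A_1+A_2,\,B_1+B_2),\quad u+2q\le A_2+B_2 .
\]
These imply $u\le\min(A_1,B_2-q)+\min(B_1,A_2-q)$, where both minima are nonnegative. Write $u=z_1+z_2$ accordingly. We obtain nonnegative integers $x_i,y_i,z_i$ with
\begin{equation}\label{eq:system}
A_1=x_1+z_1,\quad A_2=x_2+z_2+q,\quad B_1=y_1+z_2,\quad B_2=y_2+z_1+q,
\end{equation}
and the pair $(\gl,\beta_\m)$ restricts to
\begin{equation}\label{eq:pair}
\Bigl(\sum l_i\omega_i,\ (x_1+y_1+q)\,\omega_1+(x_2+y_2)\,\omega_6\Bigr).
\end{equation}

We claim that \eqref{eq:pair} is positive for every solution $(l,x,y,z,q)$ of \eqref{eq:system} in nonnegative integers. Encode a solution by the monomial in the thirteen letters whose exponents are its coordinates. By Lemma~\ref{lem:pos}(2) and induction, it suffices to show that every nonzero solution is divisible by a nonzero solution whose pair is positive. We use two consequences of \eqref{eq:system}:
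\[
y_1=x_2+q+l_1-l_6,\qquad x_1=y_2+q+l_1+l_3-l_5-l_6 .
\]

\emph{Case $q>0$.} If $l_6>0$, take $l_6q$. Otherwise $y_1>0$, and if $l_5>0$ take $l_5qy_1$. Otherwise $x_1\ge q+l_3>0$; take $l_1x_1y_1$ if $l_1>0$, and $l_4qx_1y_1$ if $l_4>0$. In the remaining case $l_3=A_2\ge q$, $l_2=B_2\ge q$ and $x_1\ge2$, and we take $l_2l_3qx_1^2y_1$. The five pairs are
\[
(\omega_6,\omega_1),\quad(\omega_5,2\omega_1),\quad(\omega_1,2\omega_1),\quad(\omega_4,3\omega_1),\quad(\omega_2+\omega_3,4\omega_1),
\]
and all appear in Lemma~\ref{lem:gens}.

\emph{Case $q=0$.} Let $Z_1$ stand for either $z_1$ or $x_1y_2$, and let $Z_2$ stand for either $z_2$ or $x_2y_1$. Each contributes $0$ or $\varpi$ to the second entry of \eqref{eq:pair}. Some $Z_1$ divides the solution if $A_1B_2>0$, and some $Z_2$ divides it if $A_2B_1>0$.

If $l_2$, $l_4$ or $l_1l_6$ is positive, take $l_2Z_1$, $l_4Z_1Z_2$ or $l_1l_6Z_1Z_2$. The possible pairs are $(\omega_2,j\varpi)$ with $j\le1$, and $(\omega_4,j\varpi)$ and $(\varpi,j\varpi)$ with $j\le2$. They appear in Lemma~\ref{lem:gens}, except for
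\[
(\varpi,\varpi)=(\omega_6,\omega_1)+(\omega_1,\omega_6),\qquad
(\varpi,2\varpi)=(\omega_1,2\omega_1)+(\omega_6,2\omega_6).
\]

The diagram automorphism acts on solutions with $q=0$ by permuting the $l_i$ and exchanging $x_1\leftrightarrow y_2$ and $x_2\leftrightarrow y_1$. We may therefore assume from now on that $l_2=l_4=l_6=0$.

Suppose $l_1>0$, so that $y_1>x_2$. If $x_1>0$, take $l_1x_1y_1$. If $x_1=0$, then $z_1>0$ and $l_5>0$, and we take $l_1l_5z_1y_1Z_2$. Its pair is $(\omega_1+\omega_5,\omega_1)$ or $(\omega_1,2\omega_1)+(\omega_5,\omega_6)$.

Suppose finally that $l_1=0$. Then
\[
l_3=x_1+z_1,\qquad l_5=y_2+z_1,\qquad x_2=y_1,\qquad x_2+z_2=l_3+l_5 .
\]
If $x_1>0$, take $l_3x_1Z_2$, with pair $(\omega_3,\omega_1)$ or $(\omega_3,\omega_1+\varpi)$. The case $y_2>0$ is symmetric. If $x_1=y_2=0$, take $l_3l_5z_1$ times two factors $Z_2$. Its pair is one of
\[
(\omega_3+\omega_5,0),\qquad(\omega_3,\omega_1)+(\omega_5,\omega_6),\qquad(\omega_3,2\omega_6)+(\omega_5,2\omega_1).
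\]
Every summand above is a pair from Lemma~\ref{lem:gens} or its image under the diagram automorphism. The claim follows, and Proposition~\ref{prop:top} is proved in all cases. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:nil}}\label{sec:proof}

\subsection{The associated ideal}
If $k=r$, the zero set of $\cI(\gl)$ is $\fp^+$, so $\cI(\gl)=0$. Assume $k<r$.

Section~\ref{sec:top} proves \eqref{eq:fd} in tube type. Lemma~\ref{lem:tube} with $j=r$ extends it to all Hermitian types, and in particular to $\fg'$. Apply it to each constituent of the $\fg'$-module $M$. With Lemmas~\ref{lem:corner} and~\ref{lem:slice}, we find that $S_\m L(\gl)\ne0$ if and only if
\[
\m'\preceq((\xi,\beta_{ij}))_{i,j\le r-k}
\]
for some highest weight $\xi$ of $M$. By Proposition~\ref{prop:M}, each of these arrays is entrywise at most $a$, and one of them equals $a$. So (a) and (b) of Theorem~\ref{thm:main} are equivalent.

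In particular, $a$ is the array of a dominant integral weight of $\fg'$. Corollary~\ref{cor:horn} for $\fg'$ shows that $\mu,\nu$ are partitions and that (b) and (c) are equivalent. Here $\fg'$ is simply laced exactly when $\fg$ is, except possibly when $r-k=1$; in that case both rules in \eqref{eq:munu} give $\LR(\mu,\nu)=\{(a_{11})\}$. \qed

\subsection{The exponents}
We prove the parts of Theorem~\ref{thm:nil} in the order (b), (a), (c).

The power $u_{k+l}^N$ is a highest weight vector of $S_{(N^{k+l})}$. By Theorem~\ref{thm:main}, it acts nontrivially if and only if $(N^l)\preceq a$. The Horn triples $(\{i\},\{j\},\{i+j-1\})$ show that this forces $N\le a_{ij}$ whenever $i+j=l+1$. Conversely, assume these inequalities. Write $a_{ij}=p_i+q_j$ with weakly decreasing nonnegative real sequences $p$ and $q$. Then
\[
\diag(N,\dots,N,0,\dots,0)\le\diag(p_1,p_2,\dots)+\diag(q_l,\dots,q_1,q_{l+1},\dots),
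\]
where $N$ occurs $l$ times. The eigenvalues of Hermitian matrices $C\le A+B$ satisfy all Horn inequalities \cite[\S2]{Ful}. So $(N^l)\preceq a$, and (b) is proved.

By (b), $u_{k+1}$ lies in the radical $\cP_k$ of $\cI(\gl)$. Its restriction to $\Sigma$ generates the $\fk'$-module $\fp_0^-$, by the proof of Lemma~\ref{lem:slice}. Since $\cP_k$ vanishes on $\cO_k$, its image in $S'$ is exactly the maximal ideal $\fp_0^-S'$. By Lemma~\ref{lem:slice}, $\cP_k^NL(\gl)\ne0$ if and only if $S'_{\m'}M\ne0$ for some partition $\m'$ of $N$. By Theorem~\ref{thm:main}(c), this happens precisely when $N\le|\mu|+|\nu|=\sum a_{ii}$. This proves (a).

Finally, $\cI(\gl)$ is prime if and only if $\cP_kL(\gl)=0$. Since $a_{11}\ge a_{22}\ge\dots\ge0$, part (a) shows that this is equivalent to $a_{11}=0$, that is, to $(\gl,\theta)=-kc$. By \cite[Thm.~1.1]{BH}, a module $L(\gl)$ with associated variety $\overline{\cO_k}$, $k<r$, is unitarizable if and only if $(\gl,\theta)=-kc$. This proves (c). \qed

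\end{document}
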